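\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\q}{\mathfrak q}
\newcommand{\tr}{\operatorname{tr}}

\title{Biaxial Rings and Split Cores in Landau--de Gennes Droplets\\ at Fixed Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct biaxial--ring and split--core solutions of the spherical droplet problem without taking a low--temperature limit. Both exist whenever the radial hedgehog is non--degenerate and has odd Morse index in the axially symmetric class. At reduced temperatures between $-900$ and $-1$, this condition is equivalent to the instability of the hedgehog, whatever the radius. The result includes the whole space, and it applies at arbitrarily low temperatures in every droplet.
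\end{abstract}
\tableofcontents

\section{Introduction}

The Landau--de Gennes (LdG) theory describes a nematic liquid crystal by a map $\mathscr Q$ into the space $\mathbb S_0$ of real symmetric traceless $3\times3$ matrices, with inner product $A:B=\tr(AB)$. A matrix is \emph{isotropic} if it vanishes and \emph{biaxial} if its eigenvalues are distinct. Otherwise it has a double eigenvalue, and it is \emph{positive} or \emph{negative uniaxial} according to the sign of the simple one. The \emph{director} is a unit eigenvector of the largest eigenvalue. It is undetermined where $\mathscr Q$ is isotropic or negative uniaxial, and we call the set of these points the \emph{disclination set}.

\subsection{The droplet problem and earlier works}

Let $-a^2$ be the reduced temperature and $B_R\subset\mathbb R^3$ the droplet. Equilibria with radial anchoring solve
\begin{equation}\label{orig}
-\Delta\mathscr Q=a^2\mathscr Q+3\sqrt6\Big(\mathscr Q^2-\frac13|\mathscr Q|^2\mathrm I_3\Big)-2|\mathscr Q|^2\mathscr Q\quad\text{in }B_R,\qquad \mathscr Q=s_a\Omega\quad\text{on }\p B_R,
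\end{equation}
where
\[
\Omega:=\sqrt{\frac32}\Big(e_r\otimes e_r-\frac13\mathrm I_3\Big),\qquad s_a:=\frac{3+\sqrt{9+8a^2}}4 .
\]
We allow $R=\infty$. The boundary condition then means that $\mathscr Q(r\,\cdot)\to s_a\Omega$ in $L^2(\mathbb S^2)$ as $r\to\infty$.

Three core structures have been proposed for \eqref{orig}: the radial hedgehog of Schopohl--Sluckin \cite{SS88}, the ring of Penzenstadler--Trebin \cite{PT89}, and the split core, computed by Mkaddem--Gartland \cite{MG00}. The hedgehog is stable for small $a$ (Ignat--Nguyen--Slastikov--Zarnescu \cite{INSZ15}) and unstable when $a$ and $R$ are large (Gartland--Mkaddem \cite{GM99}). The computations of \cite{MG00} suggest that both non--radial structures are present as soon as the hedgehog is unstable.

The rigorous constructions that we know concern the limiting model in which $|\mathscr Q|$ is constant, or parameters close to that limit. Yu \cite{Y20} studied rings and split cores in the limiting model. Dipasquale--Millot--Pisante \cite{DMP} obtained torus and split minimizers of it for suitably deformed domains or boundary data. Di Fratta--Slastikov--Zarnescu \cite{DSZ} recently gave a computer--assisted proof that its minimizers in a ball are axially symmetric when the bulk term is absent.

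For \eqref{orig} itself, the closest result is due to Tai--Yu \cite[Theorems 1.2 and 1.4]{TY}. They fix $\mu=aR^2$ and obtain a biaxial--ring solution and a split--core solution for $a>a_0(\mu)$. Their droplets shrink as $a\to\infty$. Since $a_0(\mu)$ comes from a compactness argument, the result does not decide existence for any given pair $(a,R)$. Here we give an existence criterion at fixed $(a,R)$ and verify it on explicit sets of parameters that are unbounded in $R$.

\subsection{Normalization, axial symmetry and the hedgehog}

We assume throughout that $a\ge1$. Put
\begin{equation}\label{param}
\mathscr Q(x)=s_aQ\big(\sqrt2\,s_ax\big),\quad \beta:=\frac3{2s_a},\quad \ell:=\sqrt2\,s_aR,\qquad\text{so that}\quad a^2=\frac{9(1-\beta)}{2\beta^2},\quad a^2R^2=(1-\beta)\ell^2 .
\end{equation}
Then $0<\beta\le6/7$, and \eqref{orig} becomes
\begin{equation}\label{eq}
\Delta Q=\nabla F(Q)\quad\text{in }B_\ell,\qquad Q=\Omega\quad\text{on }\p B_\ell,
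\end{equation}
where
\[
F(Q):=\frac14\big(|Q|^2-1\big)^2+\beta K(Q),\qquad K(Q):=\frac12|Q|^2-\frac{\sqrt6}3\tr Q^3-\frac16 .
\]
Recall that $\sqrt6\tr Q^3\le|Q|^3$. Hence $F\ge0$, and $F$ vanishes exactly on the set $\mathcal M$ of positive uniaxial matrices of norm one.

As in \cite{TY}, a field $Q$ is \emph{$\mathscr R$--axially symmetric}, or \emph{symmetric} for short, if $Q(Ox)=OQ(x)O^\top$ for every $O\in\mathrm O(3)$ that preserves the $z$--axis $l_z$. Such a field is even. In cylindrical coordinates $(\rho,\theta,z)$ it reads
\[
Q=u_1\frac{e_\rho\otimes e_\rho-e_\theta\otimes e_\theta}{\sqrt2}+u_2E+u_3\frac{e_\rho\otimes e_z+e_z\otimes e_\rho}{\sqrt2},\qquad E:=\frac{\operatorname{diag}(-1,-1,2)}{\sqrt6}.
\]
Here $u_j=u_j(\rho,z)$, the functions $u_1,u_2$ are even in $z$, and $u_3$ is odd in $z$. On $l_z$ we have $Q=u_2E$. The eigenvalues of $Q$ are
\begin{equation}\label{eig}
\lambda_1=-\frac{u_1}{\sqrt2}-\frac{u_2}{\sqrt6},\qquad \lambda_{2,3}=-\frac{\lambda_1}2\mp\frac{|\zeta|}{2\sqrt2},\qquad\text{where }\zeta:=\sqrt3\,u_2-u_1+2iu_3 .
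\end{equation}

\begin{defn}
A smooth symmetric solution of \eqref{eq} is admissible if $u_1\ge0$ and $zu_3\ge0$. An admissible solution is a biaxial--ring solution if $u_2(0)>0$, and a split--core solution if $u_2(0)<0$.
\end{defn}

Theorems \ref{ring} and \ref{split} below justify these names.

The hedgehog is the solution $H=h(r)\Omega$, where
\begin{equation}\label{ode}
h''+\frac2rh'-\frac6{r^2}h=-Nh,\qquad N:=(1-h)(h+1-\beta),\qquad h(0)=0,\quad h(\ell)=1 .
\end{equation}
For each $0<\ell\le\infty$, this problem has exactly one non--negative solution, and that solution is strictly increasing \cite{INSZ14} (see also \cite{L13}). Let
\[
L:=-\Delta+\nabla^2F(H),\qquad \q(V):=\int_{B_\ell}|\nabla V|^2+\nabla^2F(H)V:V,\qquad \varpi:=(1+r^2)^{-2},
\]
and define
\[
\sigma_j:=\inf_{\dim Y=j}\ \max_{V\in Y\setminus\{0\}}\frac{\q(V)}{\int\varpi|V|^2},
\]
where $Y$ runs over spaces of smooth symmetric fields with compact support in $B_\ell$. For $\ell<\infty$ the weight $\varpi$ does not affect the signs of the $\sigma_j$. We call $H$ \emph{unstable} if $\sigma_1<0$. Our criterion is
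\begin{equation}\label{O}
\sigma_k<0<\sigma_{k+1}\quad\text{for some odd }k. \tag{O}
\end{equation}

\subsection{Main results}

\begin{thm}[\bf Existence of the two patterns]\label{main}
Let $a\ge1$ and $0<R\le\infty$.
\begin{enumerate}
\item[$(1)$.] If \eqref{O} holds, then there exist a biaxial--ring solution and a split--core solution.
\item[$(2)$.] If $R<\infty$ and $H$ is unstable, then at least one of the two exists.
\end{enumerate}
\end{thm}

\begin{thm}[\bf Range of the parameters]\label{range}
Condition \eqref{O} is open in $(a,R)\in[1,\infty)\times(0,\infty]$. Moreover:
\begin{enumerate}
\item[$(1)$.] If $a\le30$ or $aR\le8$, then $\sigma_2>0$. In this range \eqref{O} is equivalent to the instability of $H$.
\item[$(2)$.] If $a^2\ge54$ and $a^2R^2\ge28$, then $H$ is unstable.
\item[$(3)$.] Let $a\mapsto R(a)\in(0,\infty]$ be continuous, with $aR(a)\to\infty$ as $a\to\infty$. Then \eqref{O} holds at $(a,R(a))$ for an unbounded open set of values of $a$.
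\end{enumerate}
\end{thm}

Thus for $1\le a\le30$ both patterns exist whenever the hedgehog is unstable. In particular they exist for
\[
\sqrt{54}\le a\le30,\quad \frac{\sqrt{28}}a\le R\le\infty,\qquad\text{and also for}\qquad a\ge\sqrt{54},\quad \sqrt{28}\le aR\le8 .
\]
Item (3) with $R(a)\equiv\infty$ gives arbitrarily low temperatures at which both exist in all sufficiently large droplets and in $\mathbb R^3$.

The next two theorems describe the disclinations. The director is denoted by $\kappa$.

\begin{thm}[\bf Disclinations of biaxial--ring solutions]\label{ring}
Let $Q$ be a biaxial--ring solution given by Theorem \ref{main}.
\begin{enumerate}
\item[$(1)$.] All zeros of $Q$ lie on $l_z\setminus\{0\}$. If $R<\infty$, the number of zeros of $u_2(0,\cdot)$ in $(0,\ell)$, counted with multiplicity, is even.
\item[$(2)$.] There is $\rho_*\in(0,\ell)$ such that $\lambda_1<0<\lambda_2=\lambda_3$ on the circle $\{\rho=\rho_*,\,z=0\}$, and $\lambda_1<\lambda_2<\lambda_3$ at all other nearby points.
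\item[$(3)$.] Let $\epsilon$ be small. Along the loop $(\rho,z)=(\rho_*+\epsilon\cos\varphi,\epsilon\sin\varphi)$, $-\pi<\varphi<\pi$, the director turns continuously from $-e_z$ to $e_z$, with $\kappa\cdot e_\rho>0$. So the circle is a half--degree disclination.
\end{enumerate}
\end{thm}

\begin{thm}[\bf Disclinations of split--core solutions]\label{split}
Let $Q$ be a split--core solution given by Theorem \ref{main}.
\begin{enumerate}
\item[$(1)$.] All zeros of $Q$ lie on $l_z\setminus\{0\}$. If $R<\infty$, the number of zeros of $u_2(0,\cdot)$ in $(0,\ell)$, counted with multiplicity, is odd.
\item[$(2)$.] There is $z_*\in(0,\ell)$ such that $Q$ is isotropic at $\pm z_*e_z$ and positive uniaxial on $l_z$ just beyond these points. On the closed segment $I$ joining them, $Q$ is negative uniaxial except at finitely many zeros.
\item[$(3)$.] There is a neighbourhood $U$ of $I$ such that $\lambda_2<\lambda_1<\lambda_3$ on $U\setminus l_z$. There the director is continuous, with $\kappa\cdot e_\rho>0$. It tends to $e_\rho$ at the negative uniaxial points of $I$, to $e_z$ on $l_z$ just above $I$, and to $-e_z$ just below $I$. So $I$ is a strength--one disclination.
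\end{enumerate}
\end{thm}

As in \cite{TY}, these statements allow further disclinations. At suitable temperatures we can exclude them.

\begin{thm}[\bf Solutions with a single disclination]\label{exact}
Let $R(a)$ be finite and as in Theorem \ref{range}(3), for instance $R(a)\equiv R$ or $R(a)=\sqrt{\mu/a}$. Each of the following exists for an unbounded set of values of $a$:
\begin{enumerate}
\item[$(1)$.] a biaxial--ring solution without zeros, whose disclination set is one circle;
\item[$(2)$.] a split--core solution with exactly two zeros, whose disclination set is the segment between them.
\end{enumerate}
\end{thm}

\begin{rmk}
One would like to have both patterns at every $(a,R)$ where $H$ is unstable. We do not prove this when \eqref{O} fails, which for unstable $H$ and $a\ge1$ requires $a>30$ and $aR>8$. For even index the degree that we compute is zero. Consequently our theorems do not contain those of \cite{TY}, which concern all large $a$ at fixed $\mu$ and also describe the cores as $a\to\infty$. We do not claim that the solutions in Theorem \ref{main}(1) are local minimizers.
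\end{rmk}

\subsection{Main ideas}

We use degree theory in place of the obstacle problems of \cite{Y20,TY}, and no existence result from those papers is needed.

A symmetric solution other than $H$ cannot vanish at the centre (Section 2). The proof combines a Hardy inequality with the division trick of Mironescu \cite{M96}, which was used in three dimensions by Millot--Pisante \cite{MP10} and for the LdG hedgehog by Henao--Majumdar \cite{HM12}. The sign of $u_2(0)$ is therefore constant along branches of non--radial solutions, like the nodal invariants of Rabinowitz \cite{R71}. This remains true during a homotopy from the equation to its reflection about $H$. The reflection exchanges rings and split cores, so the two classes have the same degree (Section 3).

To verify \eqref{O}, we use the moving frame and ground--state substitutions in the manner of \cite{INSZ15}. A spherical harmonic of degree four reduces the bound on the index to a scalar inequality (Section 4). Entire solutions are obtained by letting $R\to\infty$ (Section 5). The local analysis of the director in Section 6 follows \cite[Sections 6 and 7]{TY}.

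\subsection{Notations}

\begin{itemize}
\item $\phi$ is the polar angle. $\nabla_S$ and $\Delta_S$ are the gradient and the Laplacian on $\mathbb S^2$.
\item Fields are also regarded as functions of $(r,\omega)\in(0,\ell)\times\mathbb S^2$. We write $\fint$ for the mean in $\omega$, and $\langle V,V'\rangle=\fint V:V'$, $\|V\|^2=\langle V,V\rangle$.
\item $p:=rh'/h$ and $M:=16/(3-2\beta)$. Note that $M\le112/9$.
\end{itemize}

\section*{Part I: Existence of biaxial--ring and split--core solutions}
\addcontentsline{toc}{section}{Part I: Existence of biaxial--ring and split--core solutions}

\section{Non--vanishing at the centre}

The following properties of the hedgehog are proved in Appendix A.1.

\begin{lem}\label{profile}
$H$ is smooth, and $h/r^2$ is smooth and positive up to $r=0$. We have
\begin{equation}\label{hb}
2(1-h)\le p\le2,\qquad r^2(1-h)\le M,\qquad r^2N\le9 .
\end{equation}
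In particular $h\ge2/3$ for $r\ge7$. If $\ell<\infty$, then $h'(\ell)>0$. Finally, $H$ depends continuously on $(\beta,\ell)$ in every $C^k$: up to the boundary after dilation if $\ell<\infty$, and locally if $\ell=\infty$.
\end{lem}

For $t\in[0,1]$ consider the equation
\begin{equation}\label{Pt}
\Delta V=G_t(V):=t\big[\nabla F(H+V)-\nabla F(H)\big]-(1-t)\big[\nabla F(H-V)-\nabla F(H)\big].
\end{equation}
For $t=1$ it says that $H+V$ solves the equation in \eqref{eq}. For every $t$, the linear part of $G_t$ is $\nabla^2F(H)V$ and its cubic part is $|V|^2V$. Moreover, $G_0(V)=-G_1(-V)$.

Put
\[
W(r,v):=\frac{h^2}4\big(|v|^2-1\big)^2+\beta hK(v).
\]
Then $\nabla_vW(r,v)=h^{-1}\nabla F(hv)+Nv$, and both $W$ and $\nabla_vW$ vanish at $v=\Omega$. By \eqref{ode}, equation \eqref{Pt} for $w:=V/h$ becomes
\begin{equation}\label{weq}
w_{rr}+\frac{2+2p}rw_r+\frac{\Delta_Sw+6w}{r^2}=\nabla_w\widetilde W,\qquad \widetilde W:=tW(r,\Omega+w)+(1-t)W(r,\Omega-w).
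\end{equation}
The equation $LV=0$ has the same form, with $\widetilde W:=\lim_{\epsilon\to0}\epsilon^{-2}W(r,\Omega+\epsilon w)$. In either case we set
\[
\mathcal P(r):=\fint\Big\{\frac12|\nabla_Sw|^2-3|w|^2+r^2\widetilde W-\frac{r^2}2|w_r|^2\Big\}.
\]
Multiplying \eqref{weq} by $r^2w_r$ gives
\begin{equation}\label{poh}
\mathcal P'(r)=\fint\Big\{r(1+2p)|w_r|^2+\p_r\big(r^2\widetilde W\big)\Big\},
\end{equation}
where $\p_r$ acts only on the explicit dependence on $r$. The last term can be negative. The next lemma controls it.

\begin{lem}\label{hardy}
Let $r_1\le\ell$ be finite and $v\in C^1([0,r_1];\mathbb S_0)$. Then
\[
\int_0^{r_1}\Big\{r(1+2p)|v'|^2+\p_r(r^2W)(r,v)\Big\}\,\mathrm dr\ \ge\ \frac15\int_0^{r_1}r|v'|^2\,\mathrm dr-2\big(|v(r_1)|-1\big)^2 .
\]
\end{lem}

\begin{proof}[\bf Proof]
Let $s=|v|$ and $y=h(s+1)$. Since
\begin{equation}\label{K}
K(v)\ge-\frac16(s-1)^2(2s+1)
\end{equation}
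and $h(2s+1)=2y-h$, we have
\begin{align*}
\frac1r\p_r(r^2W)&=\frac{1+p}2h^2(s^2-1)^2+\beta(2+p)hK(v)\\
&\ge(s-1)^2\Big\{\frac{1+p}2y^2-\frac{\beta(2+p)}3y+\frac{\beta(2+p)h}6\Big\}
\ge(s-1)^2\Big\{\frac{\beta(2+p)h}6-\frac{8\beta^2}{27}\Big\}.
\end{align*}
In the last step we minimized over $y$ and used $(2+p)^2/(1+p)\le16/3$.

Now let $A=\frac45r(1+2p)$ and $g=\frac\beta6r^2(1-h)$, so that $0\le g\le2$. Expanding $\int A^{-1}\big(As'+g(s-1)\big)^2\ge0$ yields
\[
\int_0^{r_1}A|v'|^2\ge\int_0^{r_1}\Big(g'-\frac{g^2}A\Big)(s-1)^2-2\big(s(r_1)-1\big)^2 .
\]
By \eqref{hb} we have $1+2p\ge5(1-h)$, and hence
\[
\frac1r\Big(g'-\frac{g^2}A\Big)\ge\frac\beta3-\frac{\beta(2+p)h}6-\frac{\beta^2M}{144}.
\]
We add the two estimates. The lemma follows because $\beta\big(\frac8{27}+\frac M{144}\big)\le\frac67\cdot\frac{31}{81}<\frac13$.
\end{proof}

\begin{prop}\label{centre}
Let $V$ be a smooth even solution of \eqref{Pt}, or of $LV=0$, with $V(0)=0$. Then
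\begin{equation}\label{rig}
\mathcal P(r_1)+2\|w(r_1)\|^2\ge\frac15\int_0^{r_1}r\|w_r\|^2\,\mathrm dr\qquad\text{for all finite }r_1\le\ell .
\end{equation}
If moreover $\ell<\infty$ and $V=0$ on $\p B_\ell$, then $V\equiv0$.
\end{prop}

\begin{proof}[\bf Proof]
Since $V$ is even, it vanishes to second order at $0$. Thus $w$ is smooth on $[0,r_1]\times\mathbb S^2$. The equation gives $\Delta V(0)=0$, so the entries of $w(0,\cdot)$ are spherical harmonics of degree two. Therefore $\mathcal P(0)=0$.

We integrate \eqref{poh} and apply Lemma \ref{hardy} on each ray to $v=\Omega\pm w$. In the linear case we apply it to $v=\Omega+\epsilon w$, divide by $\epsilon^2$ and let $\epsilon\to0$. This proves \eqref{rig}. If $w(\ell,\cdot)=0$, then $\mathcal P(\ell)\le0$. Hence $w_r\equiv0$, and so $w\equiv0$.
\end{proof}

\section{The degree of the two classes of solutions}

In this section $\ell<\infty$, except in the first assertion of Lemma \ref{sign}.

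\subsection{Strict positivity}

For a smooth symmetric field set
\[
f_1:=\frac{u_1}{\rho^2}=\frac{Q_{12}}{\sqrt2\,x_1x_2},\qquad f_3:=\frac{u_3}{\rho z}=\frac{\sqrt2\,Q_{13}}{x_1z}.
\]
The entry $Q_{12}$ is odd in $x_1$ and in $x_2$, and $Q_{13}$ is odd in $x_1$ and in $z$. So $f_1$ and $f_3$ are smooth and even in $\rho$ and $z$. The map $Q\mapsto(f_1,f_3)$ is continuous from $C^2$ to $C^0$.

\begin{lem}\label{sign}
An admissible solution satisfies $f_1>0$ and $f_3>0$ everywhere. Consequently, for $\ell<\infty$, admissibility is an open and closed condition on symmetric solutions in the $C^2$--topology, also when $(\beta,\ell)$ varies.
\end{lem}

\begin{proof}[\bf Proof]
Equation \eqref{eq} gives
\begin{align*}
-\Big(\p_\rho^2+\frac5\rho\p_\rho+\p_z^2\Big)f_1&=\big(1-\beta-|Q|^2-2\beta u_2\big)f_1+\frac{\sqrt3}2\beta z^2f_3^2,\\
-\Big(\p_\rho^2+\frac3\rho\p_\rho+\p_z^2+\frac2z\p_z\Big)f_3&=\big(1-\beta-|Q|^2+\sqrt3\,\beta u_1+\beta u_2\big)f_3 .
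\end{align*}
The two operators are the Laplacians of $\mathbb R^6\times\mathbb R$ and $\mathbb R^4\times\mathbb R^3$, acting on rotation--invariant functions. By the boundary condition, neither $f_1$ nor $f_3$ vanishes identically, and both are positive on $\p B_\ell$ if $\ell<\infty$. The strong maximum principle in $\mathbb R^7$ completes the proof.
\end{proof}

\subsection{Computation of the degree}

Let $X$ be the Banach space of continuous symmetric fields on $\overline{B_\ell}$ that vanish on $\p B_\ell$. When $\ell$ varies, we identify these spaces by dilation. Let $\Delta^{-1}$ be the inverse of the Dirichlet Laplacian. The solutions of \eqref{Pt} in $X$ are the zeros of
\[
\Phi_t(V):=V-\Delta^{-1}G_t(V),
\]
which is a compact perturbation of the identity.

We have $G_t(V):V\ge|V|^4-C(|V|^2+|V|^3)$. By the maximum principle for $|V|^2$, all solutions in $X$ of $\Delta V=cG_t(V)$, $0\le c\le1$, satisfy
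\begin{equation}\label{apriori}
|V|\le C_0
\end{equation}
with an absolute constant $C_0$. They are therefore smooth, and for parameters in a compact set they form a compact subset of $C^2$.

If $Z$ is a compact and relatively open set of zeros, let $\deg Z$ be the Leray--Schauder degree on a small neighbourhood of $Z$. It is additive. It is also constant along the slices of any compact and relatively open set of zeros of a one--parameter family. The homotopy in $c$ shows that the set of all zeros of $\Phi_t$ has degree $1$.

Let $Z_t^\pm$ be the set of zeros of $\Phi_t$ with $\pm V(0):E>0$. By Proposition \ref{centre},
\[
\Phi_t^{-1}(0)=Z_t^+\cup\{0\}\cup Z_t^- .
\]

\begin{prop}\label{degree}
If $\sigma_k<0<\sigma_{k+1}$, then $\deg Z_1^+=\deg Z_1^-=\frac12\big(1-(-1)^k\big)$.
\end{prop}

\begin{proof}[\bf Proof]
The derivative $D\Phi_t(0)=(-\Delta)^{-1}L$ does not depend on $t$. It is invertible. It represents $\q$ in the scalar product of $H_0^1$, so it has exactly $k$ negative eigenvalues. Thus $0$ is an isolated zero, uniformly in $t$, with index $(-1)^k$, and
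\[
\deg Z_1^++\deg Z_1^-+(-1)^k=1 .
\]
The sets $\{(t,V):V\in Z_t^\pm\}$ are then compact and relatively open, so $\deg Z_0^-=\deg Z_1^-$. On the other hand, $\Phi_0(V)=-\Phi_1(-V)$ and $Z_0^-=-Z_1^+$. Conjugation by a linear isomorphism preserves the degree, so $\deg Z_0^-=\deg Z_1^+$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} for $R<\infty$]
\textbf{Item (1).} By Proposition \ref{degree}, $\deg Z_1^\pm=1$. We have to find admissible elements of these sets. Fix $\beta$ and a sign, and let the radius run through $[\ell',\ell]$. Consider the $V\in Z_1^\pm$ for which $H+V$ is not admissible. Since $H$ is admissible, Lemma \ref{sign} and Proposition \ref{centre} show that they form a compact and relatively open set of zeros.

If $\ell'$ is small, then \eqref{apriori} and Poincar\'e's inequality leave only the solution $V=0$ at radius $\ell'$. So the non--admissible part of $Z_1^\pm$ has degree $0$ at radius $\ell$. The admissible part has degree $1$ and is not empty.

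\textbf{Item (2).} Minimize $\int\frac12|\nabla Q|^2+F(Q)$ among symmetric fields with boundary value $\Omega$. As in \cite{TY}, replacing $(u_1,u_3)$ by $(|u_1|,\operatorname{sign}(z)|u_3|)$ does not increase the energy. Hence some minimizer is an admissible solution. It differs from $H$ because $\sigma_1<0$. By Proposition \ref{centre}, $u_2(0)\ne0$.
\end{proof}

\section{Spectrum of the hedgehog}

\subsection{The second variation on spheres}

At each $x\ne0$ we split $V=V^{(0)}+V^{(1)}+V^{(2)}$ orthogonally. Here $V^{(0)}=(V:\Omega)\Omega$, $V^{(1)}=e_r\otimes\xi+\xi\otimes e_r$ with $\xi\perp e_r$, and $V^{(2)}e_r=0$. Since $\sqrt6\tr(\Omega V^2)=|V^{(0)}|^2+\frac12|V^{(1)}|^2-|V^{(2)}|^2$, we obtain
\begin{equation}\label{form}
\frac{\q(V)}{4\pi}=\int_0^\ell\Big\{r^2\|V_r\|^2+(6-r^2N)\|V\|^2+\mathcal S_r(V)\Big\}\,\mathrm dr,
\end{equation}
where
\begin{gather*}
\mathcal S_r(V):=\|\nabla_SV\|^2-6\|V\|^2+d_0\|V^{(0)}\|^2+d_2\|V^{(2)}\|^2,\\
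d_0:=r^2h(2h-\beta),\qquad d_2:=3\beta r^2h .
\end{gather*}
If $V=hw$ vanishes near the origin, then \eqref{ode} turns this into
\begin{equation}\label{formw}
\frac{\q(V)}{4\pi}=\int_0^\ell h^2\Big\{r^2\|w_r\|^2+\mathcal S_r(w)\Big\}\,\mathrm dr .
\end{equation}
For the constant field $E$ we have $E^{(0)}=P_2\Omega$, where $P_2=(3\cos^2\phi-1)/2$, and $|E^{(1)}|^2=3\sin^2\phi\cos^2\phi$. Hence
\begin{equation}\label{Enorm}
\|E^{(0)}\|^2=\frac15,\qquad \|E^{(1)}\|^2=\|E^{(2)}\|^2=\frac25 .
\end{equation}

\begin{lem}\label{sphere}
Let $V\in H^1(\mathbb S^2;\mathbb S_0)$ be symmetric, and let $m=\langle V,E\rangle$.
\begin{enumerate}
\item[$(1)$.] We have $\mathcal S_r(V)\ge(\Theta-6)m^2-d_0^-\|V\|^2$. Here $d_0^-=\max\{-d_0,0\}$, and
\[
\Theta:=\frac{16}{1+20/d_0+10/d_2}\quad\text{if }d_0>0,\qquad\Theta:=0\quad\text{otherwise}.
\]
\item[$(2)$.] There is $r_*$, independent of $\ell$ and locally uniform in $\beta$, such that $\mathcal S_r(V)\ge3\|V\|^2$ for $r\ge r_*$.
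\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
(1). The functions $r^nP_2$ are harmonic for $n=2$ and $n=-3$. The three components of their Hessians are fixed angular fields multiplied by $n(n-1)r^{n-2}$, $(n-1)r^{n-2}$ and $r^{n-2}$. For $n=2$ the Hessian is a multiple of $E$. So for $n=-3$ it is a multiple of $r^{-5}\Psi$, where
\[
\Psi:=6E^{(0)}-4E^{(1)}+E^{(2)},\qquad\|\Psi\|^2=14 .
\]
Thus the entries of $\Psi$ are spherical harmonics of degree four. The field $V$ is even and has mean $mE$, and the eigenvalues of $-\Delta_S$ on even functions are $0,6,20,\dots$. Therefore
\[
\|\nabla_SV\|^2-6\|V\|^2\ge-6m^2+\langle V,\Psi\rangle^2 .
\]
This settles the case $d_0\le0$. Next, the identity $4E=-\Psi+10E^{(0)}+5E^{(2)}$ and \eqref{Enorm} give
\[
4|m|\le|\langle V,\Psi\rangle|+\sqrt{20}\,\|V^{(0)}\|+\sqrt{10}\,\|V^{(2)}\| .
\]
If $d_0>0$, the Cauchy--Schwarz inequality yields $\Theta m^2\le\langle V,\Psi\rangle^2+d_0\|V^{(0)}\|^2+d_2\|V^{(2)}\|^2$.

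(2). By \eqref{hb}, $d_0$ and $d_2$ tend to infinity with $r$. If the claim failed, a weak limit would give a symmetric $V=V^{(1)}$ with $\|V\|=1$ and $\|\nabla_SV\|^2\le9$. Such a field equals $g(\phi)(e_r\otimes e_\phi+e_\phi\otimes e_r)/\sqrt2$, with $g(\pi-\phi)=-g(\phi)$. The function $g\cos\theta$ is even and has mean zero. So
\[
\|\nabla_SV\|^2=\fint\Big\{g'^2+\frac{g^2}{\sin^2\phi}+4g^2\Big\}\ge6+4,
\]
which is a contradiction.
\end{proof}

\begin{lem}\label{spec}
\begin{enumerate}
\item[$(1)$.] Each $\sigma_j$ is continuous on $(0,6/7]\times(0,\infty]$, and $\sigma_j\to\infty$ as $j\to\infty$. There are smooth symmetric fields $J_j$, orthonormal in $L^2(\varpi)$, with $LJ_j=\sigma_j\varpi J_j$ and $\int|J_j|^2/(1+r^2)<\infty$. They vanish on $\p B_\ell$ if $\ell<\infty$.
\item[$(2)$.] At most one of the $\sigma_j$ is zero.
\item[$(3)$.] Let $\ell=\infty$ and $\sigma_k<0<\sigma_{k+1}$. If $J$ is symmetric, $LJ=0$ in $\mathbb R^3$, and $\|J(r)\|=O(\sqrt{\log r})$ as $r\to\infty$, then $J\equiv0$.
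\end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
We will use the identity
\begin{equation}\label{cut}
\q(\chi V)=\int\chi^2\,V:LV+|\nabla\chi|^2|V|^2
\end{equation}
for radial cut--off functions $\chi$. Let $\chi_T$ equal $1$ on $B_T$ and $0$ outside $B_{2T}$, with $|\nabla\chi_T|\le2/T$. If $\int|V|^2/(1+r^2)<\infty$, then $\int|\nabla\chi_T|^2|V|^2\to0$ as $T\to\infty$.

(1). For finite $\ell$ this is standard. Let $\beta_n\to\beta$ and $\ell_n\to\infty$, with $\ell_n$ finite. Test fields show that $\limsup\sigma_j(\beta_n,\ell_n)\le\sigma_j(\beta,\infty)$.

Choose a smooth radial partition $\eta_1^2+\eta_2^2=1$, with $\eta_2=0$ on $B_{r_*}$ and $\eta_1=0$ outside $B_{2r_*}$. We have $\q(V)=\sum_i\big(\q(\eta_iV)-\int|\nabla\eta_i|^2|V|^2\big)$. Estimating $\q(\eta_2V)$ by \eqref{formw} and Lemma \ref{sphere}(2), we get
\[
\int\frac{|V|^2}{1+r^2}\le\q(V)+C\int_{B_{2r_*}}|V|^2
\]
uniformly in $n$. So the eigenvalues are bounded below, and the normalized $j$--th eigenfunctions are bounded in $L^2((1+r^2)^{-1})$. Along a subsequence they converge locally smoothly. They also converge in $L^2(\varpi)$, because $\varpi=o(r^{-2})$.

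The limits $J_j$ are orthonormal. They solve $LJ_j=\sigma_j'\varpi J_j$, where $\sigma_j'=\lim\sigma_j(\beta_n,\ell_n)$, and $\int|J_j|^2/(1+r^2)\le\sigma_j'+C$. Applying \eqref{cut} with $\chi_T$ on the span of $J_1,\dots,J_j$ gives $\sigma_j(\beta,\infty)\le\sigma_j'$. Hence equality holds. A diagonal argument covers sequences with $\ell_n=\infty$. If the $\sigma_j(\beta,\infty)$ were bounded in $j$, the same compactness would contradict the orthonormality of the $J_j$.

(2). Otherwise some combination $J=hw\not\equiv0$ of two eigenfunctions satisfies $LJ=0$ and $J(0)=0$, since $J(0)\in\mathbb RE$. For $\ell<\infty$ this contradicts Proposition \ref{centre}. For $\ell=\infty$, we use \eqref{cut} and \eqref{formw} with cut--off functions that vanish on $B_{r_*}$, and obtain $\int^\infty\mathcal S_r(w)\,\mathrm dr<\infty$. So $\mathcal S_r(w)\to0$ and $\|w\|\to0$ along a sequence $r\to\infty$. Since $\mathcal P\le\frac12\mathcal S_r(w)$, inequality \eqref{rig} gives $w\equiv0$.

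(3). Let $n(r)=\|J(r)\|/h(r)$. By \eqref{weq} and Lemma \ref{sphere}(2), we have $(r^2h^2n')'\ge3h^2n$ wherever $r\ge r_*$ and $n>0$. Since $(r^2h^2(r^\gamma)')'=\gamma(\gamma+1+2p)h^2r^\gamma$, the functions $Cr^{-1}+\epsilon r^{1/2}$ satisfy the opposite inequality. The maximum principle gives $n\le C/r$. Hence $\q(\chi_TJ)\to0$.

Let $Y$ be a $k$--dimensional space of test fields on which $\q$ is negative definite. If $J\not\equiv0$, then $J\notin Y$. For large $T$, the field $\chi_TJ$ is $\q$--orthogonal to $Y$. Testing with $Y\oplus\mathbb R\chi_TJ$ and letting $T\to\infty$ gives $\sigma_{k+1}\le0$, a contradiction.
\end{proof}

The openness of \eqref{O} follows from Lemma \ref{spec}(1).

\subsection{Positivity of the second eigenvalue}

\begin{proof}[\bf Proof of (1) in Theorem \ref{range}]
Define $r_0$ by $r_0^2=\frac95M$. Let $V$ be a smooth symmetric field that vanishes on $\p B_\ell$, or has compact support if $\ell=\infty$. Write $V=m(r)E+V^\perp$, where $m=\langle V,E\rangle$. If $r_0<\ell$, assume that $m(r_0)=0$. We show that
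\begin{equation}\label{pos}
\q(V)\ge\int b(r)|V|^2,\qquad\text{with $b>0$ almost everywhere and independent of $V$.}
\end{equation}
This implies $\sigma_2>0$: apply \eqref{pos} to a non--zero combination of $J_1$ and $J_2$ that satisfies the constraint, cut off by $\chi_T$ if $\ell=\infty$.

By \eqref{form} and Lemma \ref{sphere}(1), $\q(V)/4\pi\ge I_1+I_2$, where
\[
I_1=\int_0^\ell r^2\|V_r^\perp\|^2+(6-r^2N-d_0^-)\|V^\perp\|^2,\qquad I_2=\int_0^\ell r^2m'^2-(r^2N+d_0^--\Theta)m^2 .
\]

\noindent\textbf{Step 1. Estimate of $I_1$.} The positive function $g=h/r$ solves $-(r^2g')'+(6-r^2N)g=2pg$. Hence $I_1\ge\int(2p-d_0^-)\|V^\perp\|^2$. From \eqref{hb} and $4h(1-2h)\le(1-h)^2$ we get $d_0^-\le\frac M4(1-h)$. Therefore $2p-d_0^-\ge\frac89(1-h)$.

\medskip\noindent\textbf{Step 2. The part of $I_2$ with $r<r_0$.} We have
\[
N+\frac{d_0^-}{r^2}\le1-\beta+\frac{\beta^2}3\le\frac{3-2\beta}3=\frac{48}{5r_0^2}<\frac{\pi^2}{r_0^2}.
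\]
By Poincar\'e's inequality in $B_{r_0}$, this part is at least $c\int r^2m^2$ with $c>0$. If $\ell\le r_0$, the proof is finished.

\medskip\noindent\textbf{Step 3. The part of $I_2$ with $r>r_0$.} Here $h\ge4/9>\beta/2$, so $d_0>0$. Put $\tau=\log(r/r_0)$ and $m=r^{-1/2}\nu(\tau)$. Since $r^2N\le9$, this part is at least
\begin{equation}\label{nu}
\int_0^{\log(\ell/r_0)}\nu'^2-\Big(\frac{35}4-\Theta\Big)\nu^2\ \mathrm d\tau .
\end{equation}

Suppose first that $a\le30$, so that $\beta\ge1/15$. Then $\Theta\ge14\tanh^2\tau$, as shown in Appendix A.2. The function $\nu_*=\sinh\tau\,(\cosh\tau)^{-13/4}$ is positive for $\tau>0$ and solves
\[
-\nu_*''=\Big(\frac{35}4-\frac{221}{16}\tanh^2\tau\Big)\nu_* .
\]
Since $\nu(0)=0$, the integral \eqref{nu} is at least $\frac3{16}\int\nu^2\tanh^2\tau$.

Suppose now that $a>30$ and $aR\le8$. Then $\beta<1/9$, $\ell^2\le72$ and $r_0^2\ge48/5$. The interval in \eqref{nu} has length at most $\frac12\log7.5<2\pi/\sqrt{35}$. So \eqref{nu} is at least $c\int\nu^2$. This proves \eqref{pos} in both cases.
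\end{proof}

\subsection{An explicit region of instability}

\begin{proof}[\bf Proof of (2) in Theorem \ref{range}]
Let $\alpha=1-\beta$. By \eqref{param}, the hypotheses say that $\alpha\ge3/4$ and $\alpha\ell^2\ge28$.

\medskip\noindent\textbf{Step 1. An upper barrier.} We claim that
\begin{equation}\label{bar}
h(r)\le\bar h(r):=\frac54\cdot\frac{\alpha r^2}{\alpha r^2+7},\qquad\text{and hence}\qquad h^2\le\frac{25}{448}\,\alpha r^2 .
\end{equation}
By continuity we may take $\ell<\infty$. Let $\gamma\ge1$ be the least number such that $h(r)\le\bar h(\gamma r)$ on $[0,\ell]$. Suppose that $\gamma>1$. Then $\bar h(\gamma\ell)>1$, and the functions $\bar f=\bar h(\gamma r)/r^2$ and $f=h/r^2$ touch at some point of $[0,\ell)$. With $s=\frac45\bar h(\gamma r)$ and $\Delta_7=\p_r^2+\frac6r\p_r$, we have
\[
-\Delta_7\bar f=\frac{\gamma^2\alpha}7(1-s)(14-8s)\bar f,\qquad-\Delta_7f=Nf .
\]
At the touching point $h=\frac54s$, so $N\le\alpha(1-\frac54s)(1+\frac53s)$. However,
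\[
(1-s)(14-8s)-7\Big(1-\frac54s\Big)\Big(1+\frac53s\Big)=\frac{84-299s+271s^2}{12}>0,
\]
because $299^2<4\cdot84\cdot271$. Thus $\Delta_7(\bar f-f)<0$ at an interior minimum in $\mathbb R^7$, which is impossible.

\medskip\noindent\textbf{Step 2. A test field.} Let $\eta=(1-\alpha r^2/28)_+^3$. By \eqref{form} and \eqref{Enorm},
\[
\q(\eta E)=\int|\nabla\eta|^2+\Big(\frac75h^2-\alpha\Big)\eta^2 .
\]
Beta integrals give $\int|\nabla\eta|^2=\frac{27}{56}\alpha\int\eta^2$ and $\int\alpha r^2\eta^2=\frac{84}{17}\int\eta^2$. With \eqref{bar}, we conclude that
\[
\frac{\q(\eta E)}{\int\eta^2}\le-\frac{29}{56}\alpha+\frac{105}{272}\le-\frac{87}{224}+\frac{105}{272}<0 .\qedhere
\]
\end{proof}

\subsection{Low temperatures}

\begin{proof}[\bf Proof of (3) in Theorem \ref{range}]
The field $T=E-P_2\Omega$ satisfies $T^{(0)}=0$, $\|T\|^2=\frac45$, $\|T^{(2)}\|^2=\frac25$ and $\|\nabla_ST\|^2=\frac{12}5$. So $\mathcal S_r(T)\le-\frac65$ when $\beta r^2\le1$. If $\eta(r)$ is supported in $\big(7,\min\{\ell,\beta^{-1/2}\}\big)$, then \eqref{formw} and $\frac23\le h\le1$ give
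\[
\q(h\eta T)\le\frac{16\pi}5\int\Big\{r^2\eta'^2-\frac23\eta^2\Big\}\,\mathrm dr .
\]
The last integral takes negative values on every interval $(r,e^5r)$, since $\frac23-\frac14>\frac{\pi^2}{25}$. Along our curve $\ell\to\infty$ and $\beta\to0$. Hence, for each $j$, $\sigma_j<0$ for all large $a$.

Given $\bar a$, take any $j$ so large that $\sigma_j>0$ at $\bar a$. The continuous function $\sigma_j+\sigma_{j+1}$ vanishes at some $a_j>\bar a$. By Lemma \ref{spec}(2), its two terms are not both zero. Therefore
\begin{equation}\label{aj}
\sigma_j<0<\sigma_{j+1}\quad\text{at }\big(a_j,R(a_j)\big).
\end{equation}
It remains to choose $j$ odd.
\end{proof}

\section{Entire solutions}

\begin{proof}[\bf Proof of Theorem \ref{main}(1) for $R=\infty$]
Since \eqref{O} is open, Section 3 provides solutions $Q_n$ of the required type on balls $B_{\ell_n}$, with $\ell_n\to\infty$. Write $V_n=Q_n-H_n$, $v_n=Q_n/h_n$ and $w_n=v_n-\Omega$. By \eqref{apriori} and elliptic estimates, all derivatives of $Q_n$ are bounded up to the boundary, uniformly in $n$. A subsequence converges locally smoothly to a symmetric field $Q=hv$ that solves the equation, with $u_1\ge0$ and $zu_3\ge0$. We must prove that $v(r,\cdot)\to\Omega$ and that $Q(0)\ne0$.

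\medskip\noindent\textbf{Step 1. Energy bounds.} Let $r\ge7$, so that $h_n\ge2/3$. By \eqref{K}, $K(v)\ge-\frac16(|v|^2-1)^2$. Since $\beta\le6/7$, it follows that $W\ge cF$ with $c>0$. Moreover,
\[
\p_r(r^2W)=r(2+p)W+\frac14rph^2\big(|v|^2-1\big)^2\ge2rW .
\]
We use \eqref{poh} with $t=1$, together with $\mathcal P_n(\ell_n)\le0$. This gives $\mathcal P_n\le0$ on $[7,\ell_n]$ and
\begin{equation}\label{diss}
\int_7^{\ell_n}r\fint\Big\{|\p_rv_n|^2+cF(v_n)\Big\}\,\mathrm dr\le-\mathcal P_n(7)\le\frac{49}2\|\p_rw_n(7)\|^2+3\|w_n(7)\|^2\le C .
\end{equation}
Since $\Delta_S\Omega=-6\Omega$, the inequality $\mathcal P_n\le0$ also gives
\begin{equation}\label{ang}
\|\nabla_Sv_n\|^2\le6\|v_n\|^2+r^2\|\p_rv_n\|^2\qquad\text{for }r\ge7 .
\end{equation}
All these inequalities pass to the limit.

\medskip\noindent\textbf{Step 2. The equatorial plane.} We claim that $F(Q_n(\varrho,0,0))\to0$ as $\varrho\to\infty$, uniformly over all $n$ with $\ell_n\ge\varrho$. By \eqref{diss} and \eqref{ang}, the integral of $|\nabla v_n|^2+F(v_n)$ over $B_{\ell_n}\cap\{\varrho/2<r<2\varrho\}$ is at most $C\varrho$. By axial symmetry, its planar integral over the meridian disk of radius $\varrho/2$ about $(\varrho,0,0)$, intersected with $B_{\ell_n}$, is at most $C$.

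Translate this point to the origin and let $\varrho\to\infty$. Any limit $Q_*$ of the translated fields is independent of $x_2$. It solves $\Delta Q_*=\nabla F(Q_*)$ with finite energy, either on a plane, or on a half--plane with a constant boundary value in $\mathcal M$. Apply Pohozaev's identity on disks $D_s$, or on half--disks centred on the boundary line; the flat side contributes nothing. We get
\[
\int_{D_s}F(Q_*)\le Cs\int_{|x|=s}|\nabla Q_*|^2+F(Q_*).
\]
The right--hand side tends to $0$ along a sequence $s\to\infty$. So $F(Q_*)\equiv0$, which proves the claim.

On the $x_1$--axis $Q_n$ is diagonal, and $\mathcal M$ contains only three diagonal matrices. By continuity and the boundary condition at $\varrho=\ell_n$, the one close to $Q_n(\varrho,0,0)$ is $\Omega(\varrho,0,0)$. Hence
\begin{equation}\label{equator}
|Q-\Omega|\to0\quad\text{on }\{z=0\}\text{ as }r\to\infty .
\end{equation}

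\medskip\noindent\textbf{Step 3. The limit at infinity.} Let $r_j\to\infty$. By \eqref{diss}, there are $r_j'\in[r_j,2r_j]$ at which
\begin{equation}\label{good}
r^2\fint\big\{|v_r|^2+F(v)\big\}\to0,
\end{equation}
and we have $\|v(r_j)-v(r_j')\|\to0$. By \eqref{ang}, a subsequence of $v(r_j',\cdot)$ converges weakly in $H^1(\mathbb S^2)$ to a symmetric map $v_\infty:\mathbb S^2\to\mathcal M$ with $\|\nabla_Sv_\infty\|^2\le6$. By symmetry the convergence is uniform away from the poles.

The signs of $u_1$ and $u_3$ force the director of $v_\infty$ on the upper hemisphere to be $\sin\psi\,e_\rho+\cos\psi\,e_z$, with $0\le\psi(\phi)\le\pi/2$. By \eqref{equator}, $\psi(\pi/2)=\pi/2$. Finiteness of the energy gives $\liminf_{\phi\to0}\psi=0$. Therefore
\[
\|\nabla_Sv_\infty\|^2=3\int_0^{\pi/2}\Big(\psi'^2+\frac{\sin^2\psi}{\sin^2\phi}\Big)\sin\phi\,\mathrm d\phi=6+3\int_0^{\pi/2}\Big(\psi'-\frac{\sin\psi}{\sin\phi}\Big)^2\sin\phi\,\mathrm d\phi .
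\]
It follows that $\psi=\phi$, that is, $v_\infty=\Omega$. Thus $v(r,\cdot)\to\Omega$ in $L^2(\mathbb S^2)$.

Since $v$ is Lipschitz for $r\ge7$, \eqref{good} also shows that $F(v)\to0$ uniformly on $\p B_{r_j'}$. The only multiple of $E$ in $\mathcal M$ is $E$ itself. Hence
\begin{equation}\label{pole}
u_2(0,r_j')\to1 .
\end{equation}

\medskip\noindent\textbf{Step 4. The core does not collapse.} Suppose that $Q(0)=0$. We have $\mathcal P(r)\le0$ for $r\ge7$, and $\|w(r)\|\to0$ by Step 3. So \eqref{rig} gives $Q=H$. The positive numbers $\delta_n:=\sup_{B_8}|V_n|$ then tend to $0$.

Since $|\Delta V_n|\le C|V_n|$, we have $|\nabla V_n|\le C\delta_n$ on $\p B_7$. By \eqref{diss}, $\int_7^{\ell_n}r\|\p_rw_n\|^2\le C\delta_n^2$. Therefore $\|V_n(r)\|\le C\delta_n\sqrt{\log r}$ for $r\ge7$. By interior estimates, a subsequence of $V_n/\delta_n$ converges locally in $C^1$ to a symmetric field $J$ with
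\[
LJ=0,\qquad\sup_{B_8}|J|=1,\qquad\|J(r)\|=O\big(\sqrt{\log r}\big).
\]
This contradicts Lemma \ref{spec}(3). So $Q(0)\ne0$, and $Q$ has the same type as the $Q_n$.
\end{proof}

\section*{Part II: The director field near the disclinations}
\addcontentsline{toc}{section}{Part II: The director field near the disclinations}

\section{Rings and segments}

Let $Q$ be admissible. By Lemma \ref{sign}, off $l_z$ we have
\[
\lambda_3\ge Qe_\rho\cdot e_\rho=\lambda_1+\sqrt2\,u_1>\lambda_1,
\]
and $\operatorname{Im}\zeta$ has the sign of $z$. In particular, $Q$ has no zero off $l_z$. By \eqref{eig}, the disclination set is
\begin{equation}\label{disc}
\{z=0,\ \rho>0,\ \zeta=0\}\ \cup\ \{\rho=0,\ u_2\le0\}.
\end{equation}
Elsewhere the director is
\begin{equation}\label{dir}
\kappa=\sin\psi\,e_\rho+\cos\psi\,e_z,\qquad\text{where }\zeta=|\zeta|e^{2i\psi}.
\end{equation}
On the set where $\zeta\notin[0,\infty)$, we take the continuous branch $\psi\in(0,\pi)$.

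The solution is real analytic in $B_\ell$. If $u_2(0)\ne0$, the zeros of $u_2(0,\cdot)$ and of $\zeta(\cdot,0)$ are therefore isolated. For $\ell<\infty$ we have $u_2(0,\ell)=1$. This proves item (1) of Theorems \ref{ring} and \ref{split}.

\subsection{Half--degree rings}

\begin{proof}[\bf Proof of (2) and (3) in Theorem \ref{ring}]
The real function $\zeta(\cdot,0)$ is positive at $0$. It tends to $-\sqrt3$ as $\rho\to\ell$, by the boundary condition or by \eqref{equator}. So it passes from positive to negative values at an isolated zero $\rho_*$. At that point $\lambda_1<\lambda_2=\lambda_3$, and $\zeta\ne0$ at all other nearby points of the $(\rho,z)$--plane. This gives (2).

Along the loop in (3), $\zeta$ starts on the positive real axis and moves through the lower half--plane. It crosses the negative real axis at $\varphi=0$ and returns through the upper half--plane. Hence $\psi$ goes from $\pi$ to $0$ inside $(0,\pi)$, and \eqref{dir} gives (3).
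\end{proof}

\subsection{Strength--one segments}

\begin{proof}[\bf Proof of (2) and (3) in Theorem \ref{split}]
The function $u_2(0,\cdot)$ is negative at $0$. It takes positive values, by the boundary condition or by \eqref{pole}. Item (2) holds with $z_*:=\inf\{z>0:u_2(0,z)>0\}$.

From \eqref{eig} we compute
\[
(\lambda_2-\lambda_1)(\lambda_3-\lambda_1)=\rho^2\Big\{f_1\big(u_1+\sqrt3\,u_2\big)-\frac12z^2f_3^2\Big\}.
\]
On $I$ we have $u_1=0$, $u_2\le0$ and $f_1,f_3>0$, and also $u_2(0)<0$. So the expression in braces is negative on $I$, and therefore in a neighbourhood $U$ of $I$. Thus $\lambda_2<\lambda_1<\lambda_3$ on $U\setminus l_z$.

We shrink $U$ so that $\zeta<0$ on $U\cap\{z=0\}$. Then $\zeta\notin[0,\infty)$ on $U\setminus l_z$. The angle $\psi$ tends to $\pi/2$ at the points of $I$ where $u_2<0$. It tends to $0$ on $l_z$ just above $I$ and to $\pi$ just below $I$. This proves (3).
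\end{proof}

\subsection{Solutions with a single disclination}

\begin{proof}[\bf Proof of Theorem \ref{exact}]
Given $\bar a$, take $a_j,a_{j+1}>\bar a$ as in \eqref{aj}, and fix a sign. By Proposition \ref{degree}, $\deg Z_1^\pm$ takes different values at $a_j$ and $a_{j+1}$. So the union of the sets $Z_1^\pm$ over the interval between them is not compact. By Proposition \ref{centre}, it accumulates at $V=0$. Hence there are symmetric solutions with $\pm u_2(0)>0$, at temperatures in this interval, that converge in $C^2$ to a hedgehog after dilation. By Lemma \ref{sign}, all but finitely many of them are admissible.

For the hedgehog we have $u_2(0,z)=h(|z|)$ and $\zeta(\rho,0)=-\sqrt3\,h(\rho)$. By Lemma \ref{profile}, $h'/r$ has a positive lower bound on $[0,\ell]$. For any smooth symmetric field, $u_2(0,\cdot)$ and $\zeta(\cdot,0)$ are smooth even functions. So the $C^2$--convergence implies that eventually
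\[
\p_zu_2(0,z)>0\quad\text{for }z>0,\qquad\p_\rho\zeta(\rho,0)<0\quad\text{for }\rho>0 .
\]
If $u_2(0)>0$, then $\zeta(\cdot,0)$ has exactly one positive zero and $u_2(0,\cdot)$ has none. If $u_2(0)<0$, the reverse holds. The theorem now follows from \eqref{disc}.
\end{proof}

\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{A.1\quad Proof of Lemma \ref{profile}}

Related inequalities for the entire profile are proved in \cite{INSZ14}. We first take $\ell<\infty$.

\medskip\noindent\textbf{Step 1. Regularity and $p\le2$.} The field $H$ is bounded and solves the equation off the origin, so it is smooth. Thus $h(|z|)=H(0,0,z):E$ is smooth and even, and it vanishes at $0$. Equation \eqref{ode} integrates to
\begin{equation}\label{A1}
(2-p)r^3h=\int_0^rs^4N(s)h(s)\,\mathrm ds .
\end{equation}
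Hence $p\le2$, and $h/r^2$ is non--increasing and positive. If $h'(\ell)=0$, then $h''(\ell)>0$ by \eqref{ode}. This is impossible because $h<1$ on $(0,\ell)$.

\medskip\noindent\textbf{Step 2. The lower bound for $p$.} Let $\delta=p-2(1-h)$ and $Y=r^2(1-h)/h$. From $rp'=6-p-p^2-r^2N$ we obtain
\[
\frac{rY'}Y=-\frac\delta{1-h},\qquad r\delta'+(5-6h+\delta)\delta=h\Lambda,\qquad\Lambda:=14-8h-Y(h+1-\beta).
\]
Note that $\delta(0)=0<\delta(\ell)$. Suppose that $(r_1,r_2)$ is a maximal interval on which $\delta<0$. There $Y$ and $h$ increase, so $\Lambda$ decreases strictly. Since $\delta'(r_2)\ge0$, we have $\Lambda(r_2)\ge0$, and thus $\Lambda>0$ on $(r_1,r_2)$. Therefore $\delta\exp\int(5-6h+\delta)r^{-1}\,\mathrm dr$ is increasing there. It tends to $0$ at $r_1$, also when $r_1=0$. This contradicts $\delta<0$.

\medskip\noindent\textbf{Step 3. The two upper bounds.} Let $g(h)$ be either $1-h$ or $N=1-\beta+\beta h-h^2$, and put $G=-g'/g$. The function $r^2g(h)$ has an interior maximum. With dots denoting derivatives in $\log r$, at this point
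\[
G\dot h=2,\qquad G\ddot h+G'\dot h^2\ge0 .
\]
Since $\dot h=ph$ and $\ddot h=(6-r^2N-p)h$, it follows that
\begin{equation}\label{A2}
r^2N\le6-p+2p\,G'/G^2 .
\end{equation}

For $g=1-h$ we have $ph=2(1-h)$, so $h\ge1/2$. Also $G'/G^2=1$, so \eqref{A2} gives $r^2N\le8$. Hence $r^2(1-h)\le8/(\frac32-\beta)=M$.

For $g=N$ we have $G=(2h-\beta)/N>0$ and $G'/G^2=1+ph/(2h-\beta)$. Moreover $p(2h-\beta)=2N/h\ge2(\beta-h)$, that is,
\begin{equation}\label{A3}
\frac{2h}{2h-\beta}\le2+p .
\end{equation}
So \eqref{A2} gives $r^2N\le6+p(1+p)^2$.

By \eqref{A3} and $p\le2$, we also have $\beta-h(r)\le h(r)/2$. For $r/\sqrt2\le s\le r$, Step 1 gives $h(s)\ge h(r)s^2/r^2\ge h(r)/2$. As a function of $h$, $N$ is concave and symmetric about $\beta/2$. Therefore $N(s)\ge N(r)$ for these $s$, and \eqref{A1} yields
\[
2-p\ge\frac{1-2^{-7/2}}7\,r^2N\ge0.13\,r^2N .
\]
If $r^2N>9$, then $p<0.83$, and so $6+p(1+p)^2<8.8$. This is a contradiction.

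\medskip\noindent\textbf{Step 4. Continuity.} By elliptic estimates, along any convergent sequence of parameters a subsequence of the hedgehogs converges. The limit has a non--negative profile solving \eqref{ode}. For $\ell=\infty$, the condition at infinity follows from $r^2(1-h)\le M$. Uniqueness identifies the limit. This proves the continuity, and it extends \eqref{hb} to $\ell=\infty$. \qed

\subsection*{A.2\quad The lower bound for $\Theta$}

Let $1/15\le\beta\le6/7$ and $r>r_0$, and write $r^2=(1+x)r_0^2$. Then
\[
\tanh\tau=\frac x{x+2},\qquad h\ge1-\frac5{9(1+x)} .
\]
We have $\Theta=16(1+x)/(1+x+\Gamma)$, where
\[
\Gamma=\frac{25}{36h}\cdot\frac{3-2\beta}{2h-\beta}+\frac{25}{216h}\cdot\frac{3-2\beta}\beta\ \le\ \frac{25}{36h}\cdot\frac{3-2\beta}{2h-\beta}+\frac5h .
\]
The desired inequality $\Theta\ge14\tanh^2\tau$ is equivalent to
\begin{equation}\label{A4}
7\Gamma\le x+33+\frac{64}x+\frac{32}{x^2}.
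\end{equation}

\noindent\textbf{Case 1: $x\ge4$.} Here $h\ge8/9$, and so $\frac{3-2\beta}{2h-\beta}\le\frac3{2h}$. Thus $\Gamma\le\frac{25}{24}\cdot\frac{81}{64}+\frac{45}8<7$. The right--hand side of \eqref{A4} is at least $49$.

\medskip\noindent\textbf{Case 2: $0<x\le4$.} We have
\[
\frac1h\le\min\Big\{\frac94,\ 1+\frac5{9x}\Big\},\qquad2h-\beta\ge\frac{10x}{9(1+x)},\qquad3-4h\le\frac{11}{9(1+x)} .
\]
Hence $\frac{3-2\beta}{2h-\beta}=2+\frac{3-4h}{2h-\beta}\le2+\frac{11}{10x}$, and
\[
7\Gamma\le7\Big\{\frac{115}{18}\Big(1+\frac5{9x}\Big)+\frac{55}{32x}\Big\}\le44.8+\frac{37}x .
\]
Since $32/x^2\ge8/x$, the right--hand side of \eqref{A4} is at least
\[
33+\Big(x+\frac{35}x\Big)+\frac{37}x\ge33+2\sqrt{35}+\frac{37}x>44.8+\frac{37}x .
\]
This proves \eqref{A4}. \qed

\end{document}
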